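\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{When do half-space depth contours coincide\\ with density contours?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dutta, Ghosh and Chaudhuri proved that the half-space depth contours of an $l_p$-symmetric density coincide with its density contours only when $p=2$. We study the same question without symmetry. For star-shaped densities, with an arbitrary gauge and an arbitrary generator, we show that coincidence forces elliptical symmetry. Our main result makes no assumption on the shapes of the contours: a log-concave density with unbounded support has coinciding contours if and only if it is elliptically symmetric. The same holds for the densities $f$ with unbounded support for which $f^{-1/\gamma_d}$ is convex, where $\gamma_d$ depends only on the dimension. The unrestricted statement is false. We construct non-elliptical densities with coinciding contours that are log-concave on a prescribed convex body, and others that are everywhere positive with sub-Gaussian tails.
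\end{abstract}

\section{Introduction}\label{sec1}

Let $f$ be a probability density on $\R^d$, $d\ge2$. Tukey's half-space depth $\HD_f(x)$ is the smallest probability of a closed half-space containing $x$ (see \cite{Tukey}). The depth and the density both rank points from the center outward. For a unimodal elliptically symmetric distribution the two rankings agree, and this is why maximum depth classifiers are optimal in elliptical location problems (see \cite{GC}). We say that the \emph{depth contours coincide with the density contours} if
\begin{equation}\label{coin}
f=\phi(\HD_f)\quad\text{almost everywhere, for some non-decreasing function }\phi .
\end{equation}
Dutta, Ghosh and Chaudhuri \cite[Theorem 1]{DGC} considered $f(x)=\psi(\|x\|_p)$ with $\psi$ decreasing, and proved that the $l_p$ spheres are the depth contours if and only if $p=2$.

We know of no earlier extension of their theorem to general densities. It is known that concentric homothetic ellipsoidal depth regions characterize elliptical distributions (see \cite{KZ,NSW}), but there the shape of the regions is part of the hypothesis. The other closely related results concern uniform distributions on convex bodies, whose depth regions are the convex floating bodies (see \cite{NSW}). Meyer and Reisner \cite{MR} showed that a body is an ellipsoid if all its floating bodies are dilates of it. Sch\"utt and Werner \cite{SW}, Stancu \cite{Stancu} and Werner and Ye \cite{WY} needed only floating bodies close to the boundary. Alfonseca et al.\ \cite{ANRSY} showed that a single homothetic floating body is not enough. All of this work assumes homothety, whereas \eqref{coin} allows the contours to change shape from one level to the next.

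The question behind the theorem of \cite{DGC} is whether \eqref{coin} characterizes elliptical symmetry. In Section~\ref{sec2} we extend that theorem from the $l_p$ norms to all gauges. In Section~\ref{sec3} we drop homothety and obtain the characterization for a class that contains all log-concave densities with unbounded support. In Section~\ref{sec4} we show that the answer is negative in general, and that neither hypothesis of Section~\ref{sec3} can be omitted. The lemmas and the proofs are collected in the Appendix.

\section{Depth contours for star-shaped density functions}\label{sec2}

By a \emph{gauge} we mean a continuous function $\|\cdot\|$ on $\R^d$ that is positive away from the origin and satisfies $\|tx\|=t\|x\|$ for $t\ge0$. It need not be convex or even. Densities of the form $\psi(\|x\|)$ are called star-shaped (see \cite{KTK}).

The argument of \cite{DGC} compares the projection on a coordinate axis with the projection on a diagonal, and so depends on the symmetries of the $l_p$ norm. We compare all projections at once. If $X$ is star-shaped, then $\|X\|$ and $X/\|X\|$ are independent, and a Mellin transform removes the factor $\|X\|$. What remains is bounded, so its first two moments can be used even if $X$ has none. This leads to the following theorem.

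\begin{theorem}\label{th1}
Let $\|\cdot\|$ be a gauge on $\R^d$ and let $f(x)=\psi(\|x\|)$ be a probability density, where $\psi\ge0$ is measurable. Then $\HD_f(x)$ depends only on $\|x\|$ if and only if $\|x\|^2$ is a positive definite quadratic form.
\end{theorem}

The choice $\|\cdot\|=\|\cdot\|_p$, $0<p\le\infty$, with $\psi$ decreasing gives Theorem~1 of \cite{DGC}. The uniform case is the characterization in \cite{MR}.

\section{Depth contours for log-concave density functions}\label{sec3}

We now assume nothing about the shapes of the contours. We work in Borell's classes \cite{Borell} of densities for which $f^{-1/\gamma}:\R^d\to(0,\infty]$ is convex, where $\gamma>0$. These classes shrink as $\gamma$ grows, and each of them contains all log-concave densities. The multivariate $t$ density with $n$ degrees of freedom belongs to the class if $\gamma\le n+d$.

\subsection{Contours in the tails}

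Under \eqref{coin}, each level set of $f$ is determined by the mass outside it. If $\gamma$ is large, only the nearby level sets matter. As we move inward, the contours then approximately follow the affine normal flow, which turns every convex body into an ellipsoid by the theorems of Andrews \cite{A96,A00}. If the support is unbounded, there are thus nearly ellipsoidal contours arbitrarily far out. The link between cutting off caps and this flow is known (see, e.g., \cite{Moisan}). The analogue of our result for the flow itself is the classification of ancient solutions by Loftin and Tsui \cite{LT}.

\subsection{From approximate to exact ellipsoids}

For a given density the flow is only an approximation, so a second argument is needed. We show that a small distance from a family of concentric homothetic ellipsoids is halved whenever the contours shrink by a fixed factor. Since we can start arbitrarily far out, the distance is zero. This follows the improvement of flatness scheme used for elliptic equations (see, e.g., \cite{Savin}). Our equation is non-local and contains the unknown function $\phi$. We obtain the necessary regularity by comparing the contours with affine images of their own reflections, a variant of Aleksandrov's method (compare \cite{CG}), and by a Doeblin-type minorization across levels. The two arguments together yield our main result.

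\begin{theorem}\label{th2}
For every $d\ge2$ there is a finite constant $\gamma_d$ with the following property. Let $f$ be a probability density on $\R^d$ with unbounded support such that $f^{-1/\gamma_d}$ is convex. Then the depth contours of $f$ coincide with its density contours if and only if $f$ is elliptically symmetric. In particular, this holds for every log-concave density with unbounded support.
\end{theorem}

No smoothness or symmetry is required. In this class, then, ranking by depth agrees with ranking by likelihood only in the elliptical model. In particular, the two never agree for a log-concave density whose support is an orthant or any other unbounded proper subset of $\R^d$.

\section{Non-elliptical densities with coinciding contours}\label{sec4}

The proof of Theorem~\ref{th2} needs room for the contours to become round, and it needs the density to decay steadily. Without either of these, the conclusion fails.

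\begin{theorem}\label{th3}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Every convex body $K\subset\R^d$ is the support of a continuous density $f$ that is concave on $K$, hence log-concave, and satisfies $f=c\,\HD_f^{1/(d+1)}$ for some $c>0$.
\item[(b)] There is a continuous density with $0<f(x)\le C\exp(-\|x\|_2^2)$ on $\R^d$ that is not elliptically symmetric and satisfies \eqref{coin} with a continuous, strictly increasing $\phi$.
\item[(c)] For $d=2$ and every sufficiently small $p>0$, there is an everywhere positive density $f$ that is not elliptically symmetric, satisfies \eqref{coin}, and has $f^{-1/(2+p)}$ convex.
\end{enumerate}
\end{theorem}

By (a), the support in Theorem~\ref{th2} must be assumed unbounded. By (b), convexity cannot be replaced by moment conditions. By (c), some lower bound on the exponent is needed, at least in the plane.

Our constant $\gamma_d$ comes from a compactness argument and is not explicit. We do not know its best value, or whether every $\gamma>d$ would do for centrally symmetric densities.

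\appendix
\section*{Appendix}

We write $|\cdot|$ for the Euclidean norm and for volume, $B$ for the unit ball, $S$ for the unit sphere and $\rho(K,\cdot)$ for the radial function of $K$. Half-spaces are closed. An \emph{outer half-space} of a convex body $K$ at $x\in\partial K$ is one that contains $x$ and misses $\inte K$. Standard facts on convex bodies can be found in \cite{Schneider}.

We define $\HD_f$ for every integrable $f\ge0$ and put $D_t=\{\HD_f\ge t\}$. The depth is continuous, the minimum defining it is attained, and $D_t$ is compact and convex for $t>0$. Also, $\sup|\HD_f-\HD_g|\le\|f-g\|_{L^1}$.

\begin{proof}[Proof of Theorem \ref{th1}]
The ``if'' part follows from affine invariance. Suppose that $\HD_f(x)=t(\|x\|)$, and let $K=\{\|x\|\le1\}$. Let $X$ have density $f$ and write $X=RY$ with $R=\|X\|$. Then $R$ and $Y$ are independent, and the law of $Y$ has support $\partial K$ and does not depend on $\psi$.

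An open slab that meets $rK$ also meets $\partial(sK)$ for all $s>r$. It therefore has positive probability if $P(R>r)>0$. In particular, $t(r)>0$ for small $r$. Since $rK$ lies in the convex hull of its boundary, $t$ is non-increasing. So some dilate of $K$ is a depth region, and $K$ is convex. Let $h$ be its support function.

Call $u$ \emph{regular} if $h(u)=1$ and $u$ is an outer normal at a point $x\in\partial K$ that has only one supporting hyperplane. For such $u$,
\begin{equation}\label{tail}
P(\ip Xu\ge r)=t(r),\qquad r>0 .
\end{equation}
Indeed, both sides vanish if $P(R>r)=0$. Otherwise a half-space realizing the depth of $rx$ must be outer for $rK$, since if not it would split into an outer half-space, of probability at least $t(r)$, and a slab of positive probability.

Put $J_u(\zeta)=\int_{K\cap\{\ip xu>0\}}\ip xu^\zeta\,dx$, which is holomorphic for $\operatorname{Re}\zeta>-1$. For imaginary $\zeta$, independence gives
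\[
E[\ip Xu^\zeta;\ \ip Xu>0]=E[R^\zeta]\,\frac{d+\zeta}{d|K|}\,J_u(\zeta).
\]
By \eqref{tail}, the left side is the same for all regular $u$. As $E[R^\zeta]\ne0$ for small imaginary $\zeta$, the identity theorem shows that $J_u$ is the same for all regular $u$. Let $c_k=J_u(k)$.

Next we show that for regular $u$ the face $F=\{x\in K:\ip xu=1\}$ is a single point. Choose a smooth non-decreasing $\varphi$ such that $\varphi(0)=0$, $\varphi'$ has compact support in $(0,\infty)$ and $E\varphi'(\ip Xu)>0$. Let $\Phi(v)=E\varphi(\ip Xv)$. If $Z$ is uniform on $K$ and $v$ is near $u$, then $P(|\ip Yv|\le z)\le P(|\ip Zv|\le z)\le Cz$. Hence $E[\,|X|\varphi'(\ip Xv)\mid R\,]$ is bounded, uniformly for $v$ near $u$. Truncating $R$, we see that $\Phi$ is $C^1$ near $u$, with $\ip{\nabla\Phi(u)}u>0$. If $x\in F$ and $\ip xv=1$, then $P(\ip Xv\ge r)\ge\HD_f(rx)=t(r)$ for all $r>0$, and so $\Phi(v)\ge\Phi(u)$. Thus $\nabla\Phi(u)$ is parallel to every $x\in F$, and $F$ is a point.

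For $k=1,2$, the function $v\mapsto(c_k^{-1}\int_K\ip xv_+^k\,dx)^{1/k}$ is sublinear, so it is the support function of a compact convex set $L$. It equals $h$ at all regular $u$. Hence $L\subset K$, and $L$ meets each of the faces $F$. These one-point faces are dense in $\partial K$, so $L=K$. That is,
\[
\int_K\ip xv_+^k\,dx=c_kh(v)^k,\qquad v\in\R^d,\quad k=1,2 .
\]
Let $g$ be the centroid of $K$. Then $c_1(h(v)-h(-v))=|K|\ip gv$, so $K$ is symmetric about $|K|g/(2c_1)$, and this point must be $g$. Taking a nonzero $v\perp g$ shows that $c_1<|K|/2$, whence $g=0$. Finally $2c_2h(v)^2=\int_K\ip xv^2dx$, so $K$ is a centered ellipsoid.
\end{proof}

\begin{lemma}\label{basic}
Let $f$ be integrable, positive a.e.\ on an open convex set $\Omega$ and zero a.e.\ outside it. Then $\{\HD_f>0\}=\Omega$. If $\HD_f(x)=t>0$, then $x$ lies on the boundary of a half-space of mass $t$ whose interior misses $D_t$. The volume $|D_t|$ decreases continuously and strictly from $|\Omega|$ to $0$ on $(0,\max\HD_f]$.
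\end{lemma}

\begin{proof}
The first claim is clear. Let $H$ realize the depth of $x$, with $x\in\partial H$. Since $x\in\Omega$, every interior point of $H$ lies in a translate of $H$ of smaller mass. This gives the second claim. It also shows that $\{\HD_f=t\}=\partial D_t$ is a null set, and the last claim follows from the continuity of the depth.
\end{proof}

We now isolate the structure used in the proof of Theorem~\ref{th2}. Let $\gamma\ge4d$ and $r_0>0$. A \emph{$\gamma$-system} on $[r_0,\infty)$ consists of convex bodies $K_r$ and a continuous function $W$ with the following properties, where $r_0\le r<s$ and $\nu$ is the measure with $\nu((r,\infty))=e^{-W(r)}$.
\begin{enumerate}
\item[(S1)] $|K_r|=|rB|$ and $K_r\subset\inte K_s$.
\item[(S2)] $W(s)-W(r)\ge\frac\gamma2\log(s/r)$, and the set $\{(x,e^{W(r)/\gamma}):r\ge r_0,\ x\in K_r\}$ is convex.
\item[(S3)] At each point of $\partial K_r$ there is an outer half-space $H$, called \emph{minimal}, such that for every half-space $H'$ meeting $K_r$,
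\[
\int_r^\infty G\,d\nu\le0,\qquad\text{where }G(s)=|K_s\cap H|-|K_s\cap H'| .
\]
\end{enumerate}
By (S1), $K_r$ is continuous in $r$ in the Hausdorff metric. If $T$ is a volume-preserving affine map, then the bodies $R^{-1}TK_{Rs}$ form another $\gamma$-system, which we call a \emph{rescaling at radius $R$}. When $0\in\inte K_s$, put
\[
w(s,\theta)=\log(\rho(K_s,\theta)/s).
\]
The mean of $e^{dw(s,\cdot)}$ over $S$ is one, so $w(s,\cdot)$ has a zero. A system is \emph{$\eps$-flat} if $|w(s,\cdot)|\le\eps s$ for $1\le s\le1/\eps$.

\begin{lemma}\label{local}
Given $a,c,C>0$, the following holds in every $\gamma$-system with $\gamma$ large enough. Let $r\le s_1$ and $s_2\ge(1+a)s_1$. If a measurable function $F$ satisfies $F\ge0$ on $[r,s_1]$, $F\ge c$ on $[s_1,s_2]$ and $F(s)\ge-C(s/s_1)^{d+1}$ for $s>s_2$, then $\int_r^\infty F\,d\nu>0$.
\end{lemma}

\begin{proof}
Normalize $\nu$ so that $\nu((s_1,\infty))=1$. By (S2), $\nu((s,\infty))\le(s/s_1)^{-\gamma/2}$ for $s\ge s_1$. So $\nu([s_1,s_2])\to1$ and $\int_{s_2}^\infty(s/s_1)^{d+1}d\nu\to0$ uniformly as $\gamma\to\infty$.
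\end{proof}

The next lemma uses the following result of Andrews \cite{A96,A00} on the affine normal flow, which we state with time reversed. For every convex body $K$ there is a continuous family of convex bodies $L_\tau$, $0<\tau\le\tau_*$, with $L_{\tau_*}=K$. For $\tau<\tau_*$ the family is smooth, has positive Gauss curvature $\kappa$, and moves outward with normal speed $\kappa^{1/(d+1)}$. As $\tau\to0$, the bodies shrink to a point, and when rescaled about that point to constant volume they converge to an ellipsoid. The point is the center of this ellipsoid, because the flow preserves inclusion and ellipsoids shrink to their centers.

\begin{lemma}\label{start}
For every $\eps\in(0,1)$ there is an $n$ such that each $\gamma$-system on $[1/n,\infty)$ with $\gamma\ge n$ has an $\eps$-flat rescaling at some radius in $[1/n,1]$.
\end{lemma}

\begin{proof}
Suppose there is a counterexample for every $n$. After volume-preserving affine maps and passage to a subsequence, $K_1$ converges to a convex body $K$. Let $L_\tau$ be its flow. We may assume that the limiting ellipsoid is a ball centered at $0$. Choose $\tau_1<\tau_*$ so that, for $\tau\le\tau_1$, the body $L_\tau$ lies between two centered balls whose radii have ratio $e^{\eps/2}$. Choose $R,\tau_0>0$ with $|(R/\eps)B|\le|L_{\tau_1}|$ and $|L_{\tau_0}|<|(R/2)B|$. Put
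\[
M_\tau=\lambda L_{\tau_*-\lambda^{-2}(\tau_*-\tau)},
\]
with $\lambda>1$ so close to $1$ that $M_\tau\subset e^{\eps/2}L_\tau$ on $[\tau_0,\tau_*]$. Fix $b\in(0,\tau_*-\tau_0)$ with $K\subset\inte M_{\tau_*-b}$. For large $n$ we have $L_{\tau_*-b/2}\subset K_1\subset\inte M_{\tau_*-b}$.

A cap of small height $h$ has volume asymptotic to $c_d\kappa^{-1/2}h^{(d+1)/2}$. So if $H$ is an outer half-space of $L_\tau$ and $H'$ is one of $M_\tau$, then
\begin{equation}\label{caps}
|L_{\tau+z}\cap H|\sim c_dz^{(d+1)/2},\qquad|M_{\tau+z}\cap H'|\sim\lambda^{-1}c_dz^{(d+1)/2}\qquad(z\downarrow0),
\end{equation}
uniformly in $H$, $H'$ and $\tau\in[\tau_0,\tau_*-b/2]$.

On the interval $I=\{r\in[1/n,1]:L_{\tau_0}\subset K_r\}$, the function $\tau(r)=\max\{\tau:L_\tau\subset K_r\}$ is continuous and non-decreasing. We claim that $K_r\subset\inte M_{\tau(r)}$ on $I$ for large $n$. If not, take the largest $r$ at which this fails, and put $\tau=\tau(r)$. Then $\tau<\tau_*-b$ and $L_\tau\subset K_r\subset M_\tau$, and both inclusions have a contact point. Let $H$ and $H'$ be the outer half-spaces of $L_\tau$ and $M_\tau$ at these points. As $L_\tau$ is smooth, $H$ is the only outer half-space of $K_r$ at its contact point, so it is minimal. By \eqref{caps}, there are $c>0$ and $z_0\in(0,b/2]$, independent of $n$, such that
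\[
G(s)\ge c(\tau(s)-\tau)^{(d+1)/2}\qquad\text{if }r\le s\le1\text{ and }\tau(s)\le\tau+z_0 .
\]
Choose $s_1,s_2\le1$ with $\tau(s_1)=\tau+z_0/2$ and $\tau(s_2)=\tau+z_0$. The outer half-space at a contact point of $L_{\tau+z_0/2}$ and $K_{s_1}$ cuts a cap from $L_{\tau+z_0}$ that lies in $K_{s_2}\setminus\inte K_{s_1}$. So $s_2^d-s_1^d$ is bounded below, and $s_2/s_1$ is bounded away from $1$. Since $G(s)\ge-|sB|$, Lemma~\ref{local} contradicts (S3). This proves the claim.

Thus $L_{\tau(r)}\subset K_r\subset e^{\eps/2}L_{\tau(r)}$ on $I$. The left endpoint of $I$ is either $1/n$ or a point with $\tau(r)=\tau_0$, and in both cases it is less than $R$. For $R\le r\le R/\eps$ we have $\tau(r)\le\tau_1$, and hence $|w(r,\cdot)|\le\eps$. So the rescaling at radius $R$ is $\eps$-flat, a contradiction.
\end{proof}

In Lemmas~\ref{interior} and~\ref{reflect} we consider a sequence of systems, with the index suppressed, and numbers $\eps$, $r$ such that
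\begin{equation}\label{seq}
\gamma\to\infty,\qquad\eps\to0,\qquad r\to r_*\in(0,\infty),\qquad|w(s,\cdot)|\le C\eps s\quad(r\le s\le1/\eps).
\end{equation}
Constants do not depend on the index, and assertions are meant for all large indices. For an orthogonal map $Q$ and an affine map $V$ of $\R^d$, define
\[
z_Q(s,\theta)=\frac{w(s,\theta)-w(s,Q^{-1}\theta)}\eps,\qquad\zeta_V(s,\theta)=\frac{\ip{V(s\theta)}\theta}s .
\]
If $V$ is fixed and $T=\id+\eps V+o(\eps)$ is affine, then, uniformly in $Q$, $\theta$ and bounded $s\ge r$,
\begin{equation}\label{image}
\log\rho(TQK_s,\theta)=\log s+w(s,Q^{-1}\theta)+\eps\zeta_V(s,\theta)+o(\eps).
\end{equation}
Indeed, $T$ changes the logarithm of the norm of a boundary point by $\eps\zeta_V+o(\eps)$, and its direction by $O(\eps)$. The change of direction costs only $O(\eps^{3/2})$, since for a convex body between centered balls with radii in ratio $1+O(\eps)$, the function $\log\rho$ has Lipschitz constant $O(\sqrt\eps)$.

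A \emph{contact} consists of an affine map $\Theta$ within $O(\eps)$ of an orthogonal map, and a point $x\in\partial K_r\cap\partial(\Theta K_r)$ with $x\to r_*\theta_*$. Given a contact, we take $H$ to be minimal at $\Theta^{-1}x$ and put $H'=\Theta H$. Then $x\in\partial H'$, and $H'$ converges to $\{p:\ip p{\theta_*}\ge r_*\}$. The distances of $H$ and $H'$ from the origin differ by $O(\eps)$, and $|K_s\triangle sB|\le C\eps s^{d+1}$ for all $s\ge r$ (trivially so for $s>1/\eps$). Hence
\begin{equation}\label{far}
|G(s)|\le C\eps s^{d+1},\qquad s\ge r .
\end{equation}

\begin{lemma}\label{interior}
Assume \eqref{seq} and consider a contact. Fix $s_2>r_*$ and a neighborhood $U\subset S$ of $\{\theta:\ip\theta{\theta_*}\ge r_*/s_2\}$. Let $\lambda(s)=1+O(\eps)$ be continuous on $[r,s_2]$, and suppose that on this interval
\[
\rho(K_s,\cdot)\le\lambda(s)\rho(\Theta K_s,\cdot)\ \text{ on }U,\qquad\lambda(s)^d|\det\Theta|\le1-c\eps,
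\]
where $c>0$. If $\cA(s)$ is the $(d-1)$-volume of $K_s\cap\partial H'$, then $\int_r^{s_2}(\lambda-1)\cA\,d\nu>0$.
\end{lemma}

\begin{proof}
For $r<s\le s_2$, the cap $K_s\cap\lambda(s)H'$ lies in the cone over $U$, and hence in $\lambda(s)\Theta(K_s\cap H)$. So its volume is at most $(1-c\eps)|K_s\cap H|$. As $K_s$ is nearly a centered ball, Brunn's concavity theorem shows that the area of its sections parallel to $\partial H'$ is non-increasing at distances at least $r_*/2$ from the origin. If $h$ is the distance from the origin to $H'$, it follows that, for either sign of $\lambda(s)-1$,
\[
|K_s\cap\lambda(s)H'|\ge|K_s\cap H'|-h(\lambda(s)-1)\cA(s).
\]
Thus $G+h(\lambda-1)\cA\ge c\eps|K_s\cap H|$ on $(r,s_2]$. For fixed $s_1\in(r_*,s_2)$, the volume $|K_{s_1}\cap H|$ is bounded below. By \eqref{far}, Lemma~\ref{local} applies to $\eps^{-1}(G+h(\lambda-1)\cA1_{[r,s_2]})$, and (S3) gives the result.
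\end{proof}

Let $\Delta$ be the Laplacian on $S$, and define
\[
\cL=(d+1)s\,\partial_s+\Delta+2d .
\]
If $V(p)=Ap+b$ with $A$ symmetric, then $\zeta_V=\ip{A\theta}\theta+\ip b\theta/s$ and $\cL\zeta_V=2\operatorname{tr}A$. For $e\in S$, let $\sigma_e$ be the reflection in $e^\perp$, and let $S_e=\{\theta\in S:\ip\theta e\ge0\}$.

\begin{lemma}\label{reflect}
Assume \eqref{seq}. Fix $e\in S$, $a>0$ and a smooth function $\chi$ on $(0,\infty)\times S$, and write $\sigma=\sigma_e$. Suppose that $z_\sigma\le\chi+o(1)$ uniformly on $[r,r_*+a]\times S_e$, and that $z_\sigma(r,\theta)\to\chi(r_*,\theta_*)$ for some points $\theta\to\theta_*$ of $S_e$. If $\theta_*\perp e$, suppose also that $\chi(r_*,\theta_*)>0$. Then $\cL\chi(r_*,\theta_*)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\cL\chi(r_*,\theta_*)<0$. Quadratic forms restricted to $S$ realize every $2$-jet at $\theta_*$. So for $\delta>0$ we can choose first $\beta$ and then a symmetric $A$ such that, with $V(p)=Ap+\beta\theta_*$, the function
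\[
\zeta_V-\chi-\delta(s-r_*+|\theta-\theta_*|^2)
\]
vanishes at $(r_*,\theta_*)$ together with its $s$-derivative and its first two $\theta$-derivatives. Fix $\delta$ so small that $2\operatorname{tr}A=\cL\zeta_V<0$. After decreasing $a$, there is a closed neighborhood $U$ of $\theta_*$ such that $\zeta_V>\chi$ on $[r_*,r_*+a]\times U$, except at $(r_*,\theta_*)$.

Let $\Theta=T\sigma$, where $T=\lambda_0(\id+\eps V)$ and $\lambda_0>0$ is the least number such that
\begin{equation}\label{slide}
\rho(K_s,\theta)\le\rho(\Theta K_s,\theta)\quad\text{on }[r,r_*+a]\times(U\cap S_e).
\end{equation}
By \eqref{image}, $\log\lambda_0=\eps\max(z_\sigma-\zeta_V)+o(\eps)=o(\eps)$, and the points of equality in \eqref{slide} converge to $(r_*,\theta_*)$. Replace $r$ by the level of such a point. We obtain a contact with $\ip xe\ge0$ and $|\det\Theta|\le1-c\eps$. If $\ip{\theta_*}e>0$, then Lemma~\ref{interior}, with $\lambda\equiv1$ and $s_2$ close to $r_*$, gives $0>0$.

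Now let $\theta_*\perp e$. Write $H=\{\ell\ge0\}$, where $\ell$ is affine with unit gradient. The gradients of $\ell$ and $\ell\circ\sigma$ both tend to $\theta_*$. Also $\ip{V(r_*\theta_*)}{\theta_*}=r_*\chi(r_*,\theta_*)>0$ and $T^{-1}=\id-\eps V+o(\eps)$. So there are $c>0$ and a fixed ball $N$ about $r_*\theta_*$, inside the cone over $U$, such that
\begin{equation}\label{fold}
\ell(\Theta^{-1}p)\le\ell(\sigma p)-c\eps,\qquad\ell(\sigma\Theta^{-1}p)\le\ell(p)-c\eps\qquad(p\in N).
\end{equation}
At $p=x$, the first inequality gives $\ell(\sigma x)>0\ge\ell(x)$. Since $\ell\circ\sigma-\ell$ is a multiple of $\ip\cdot e$ and $\ip xe\ge0$, it is a positive multiple.

Fix $s_2\in(r_*,r_*+a)$ so that $K_{s_2}\cap H'\subset N$, and let $r\le s\le s_2$. By \eqref{fold}, $\ell\circ\sigma\ge c\eps$ on $K_s\cap H'$. Therefore
\[
|(K_s\cap H)\setminus H'|\ge|K_s\cap H\cap\{\ell\circ\sigma<c\eps\}| .
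\]
If $p\in(K_s\cap H')\setminus H$, then $\ell(\sigma p)>0>\ell(p)$. So $\ip pe>0$, and $p\in\Theta K_s$ by \eqref{slide}. Thus $\Theta^{-1}p\in K_s\cap H$, and $\ell(\sigma\Theta^{-1}p)<0$ by \eqref{fold}. As $|\det\Theta|\le1$, we get
\[
|(K_s\cap H')\setminus H|\le|K_s\cap H\cap\{\ell\circ\sigma<0\}| .
\]
We subtract, and use $\ell\ge\ell\circ\sigma$ on $\{\ip\cdot e\le0\}$, to find
\[
G(s)\ge|\{p\in K_s:\ip pe\le0,\ 0\le\ell(\sigma p)<c\eps\}| .
\]
Fix $s_1\in(r_*,s_2)$. For $s\ge s_1$ the body $K_s$ contains a fixed ball about $r_*\theta_*$, so the right side is at least $c'\eps$ with $c'>0$. By \eqref{far}, Lemma~\ref{local} applies to $G/\eps$ and contradicts (S3).
\end{proof}

\begin{lemma}\label{improve}
There are $\alpha,\eps_0\in(0,1/4]$ and $\gamma_0$, depending only on $d$, such that every $\eps$-flat $\gamma$-system on $[\alpha,\infty)$ with $\eps\le\eps_0$ and $\gamma\ge\gamma_0$ has an $(\eps/2)$-flat rescaling at radius $\alpha$.
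\end{lemma}

\begin{proof}
The value of $\alpha$ is chosen at the end. In this proof $c,C,C_1,C_2,M$ depend only on $d$, and in particular not on $\alpha$. Take any sequence of $\eps$-flat systems on $[\alpha,\infty)$ with $\eps\to0$ and $\gamma\to\infty$. It suffices to obtain the conclusion along a subsequence.

\medskip\noindent\emph{Step 1: regularity in $\theta$.}
Fix a smooth non-decreasing $\beta(s)$ that equals $0$ for $s\le3/4$ and $16$ for $s\ge1$. For $\eta\in(0,1)$ and $t=\ip\theta e$, let
\[
\chi_e(s,\theta)=s^{-2}\bigl(\eta+\beta(s)+C_1(2t-t^2)\bigr).
\]
On $S_e$ we have $\Delta(2t-t^2)\le-2(1-t^2)$ and $2t-t^2\ge t^2$. So $s^2\cL\chi_e\le(d+1)s\beta'(s)-2C_1<0$ there, for a suitable $C_1$. By flatness, the statement
\begin{equation}\label{barrier}
z_{\sigma_e}(s,\cdot)<\chi_e(s,\cdot)\ \text{ on }S_e\quad\text{for all }e\in S
\end{equation}
holds for $s\in[1,2]$. Any two points of $S$ are exchanged by a reflection, and $w(s,\cdot)$ has a zero. So \eqref{barrier} implies $|w(s,\cdot)|\le C\eps s^{-2}$, and in particular the origin stays inside $K_s$ as long as \eqref{barrier} holds.

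Suppose that, for infinitely many indices, \eqref{barrier} fails somewhere in $[\alpha,1]$, and let $r$ be the largest level at which it fails. Along a subsequence \eqref{seq} holds, and the corresponding vectors $e$ and points of equality converge. Rotating the systems by rotations that tend to the identity, we may take $e$ to be fixed. This contradicts Lemma~\ref{reflect}. So \eqref{barrier} holds on $[\alpha,2]$. As $\eta$ is arbitrary,
\begin{equation}\label{lip}
\begin{aligned}
|w(s,\cdot)|&\le C\eps s^{-2}&&(\alpha\le s\le1),\\
|w(s,\xi)-w(s,\xi')|&\le\eps\bigl(C|\xi-\xi'|+o(1)\bigr)&&(1/2\le s\le3/4),
\end{aligned}
\end{equation}
uniformly. Hence, for $1/2\le s\le3/4$, every $z_Q(s,\cdot)$ is bounded by some $M$ and is $M$-Lipschitz up to an additive $o(1)$.

\medskip\noindent\emph{Step 2: regularity in $s$.}
We show that for each $\eta\in(0,1)$ there is an $a>0$ such that, uniformly in $Q$ and $\xi$,
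\begin{equation}\label{time}
|z_Q(s,\xi)-z_Q(s',\xi)|\le5\eta+o(1),\qquad s,s'\in[1/2,1/2+a].
\end{equation}
Let $Q$ and $\xi$ depend arbitrarily on the index. By rotating the systems, we may regard $\xi$ as fixed. For a large constant $\Lambda$, put
\[
a=\Lambda^{-2},\qquad s_2=\tfrac12+3a,\qquad V(p)=\Lambda(\tfrac12-\ip p\xi)\xi,\qquad\Theta_0=(\id+\eps V)Q,
\]
and let $U=\{\theta:\ip\theta\xi\ge1/2\}$. Then $|\det\Theta_0|=1-\Lambda\eps$. On $[1/2,s_2]\times U$ we have $\zeta_V\ge\Lambda|\theta-\xi|^2/4-6/\Lambda$ and $\zeta_V(s,\xi)\le0$. Define a continuous function $u$ on $[1/2,s_2]$ by
\[
1+\eps u(s)=\max_{\theta\in U}\frac{\rho(K_s,\theta)}{\rho(\Theta_0K_s,\theta)} .
\]
By \eqref{image}, $u=\max_U(z_Q-\zeta_V)+o(1)$. So if $\Lambda$ is large in terms of $d$ and $\eta$, then
\[
|u(s)-z_Q(s,\xi)|\le\eta,\qquad(1+\eps u(s))^d|\det\Theta_0|\le1-\eps,
\]
and the maximum is attained where $\ip\theta\xi\ge0.9$. For $r\in[1/2,1/2+2a]$, apply Lemma~\ref{interior} with $\Theta=(1+\eps u(r))\Theta_0$ and $\lambda(s)=(1+\eps u(s))/(1+\eps u(r))$. It gives
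\begin{equation}\label{sub}
\int_r^{s_2}(u(s)-u(r))\cA_r(s)\,d\nu(s)>0,
\end{equation}
where $\cA_r(s)$ is the area of the section of $K_s$ by a hyperplane that meets $K_r$. For large indices this holds for all such $r$ at once, since a sequence of exceptions would have a subsequence to which the lemma applies.

Now regard $u$ and $\cA_r$ as functions of $W$, so that $d\nu=e^{-W}dW$. Put $b_j=W(1/2+ja)$, and note that $b_{j+1}-b_j\to\infty$. Let $m(b)=\max_{[b_0,b]}u$. For $b\in[b_0,b_2]$, use \eqref{sub} at a level where this maximum is attained. The part of the integral over $W\le b$ is non-positive, so
\[
m(b)\le\int_0^{b_3-b}u(b+y)q(y)\,dy,
\]
where $q$ is the probability density on $[0,b_3-b]$ proportional to $\cA_r(b+y)e^{-y}$. By (S2) and Brunn's theorem, $\cA_r^{1/(d-1)}$ is a non-negative, non-decreasing and concave function of $e^{W/\gamma}$ for $W\ge b$. Hence, for $y\ge1$,
\[
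1\le\frac{\cA_r(b+y)}{\cA_r(b+1)}\le\Bigl(\frac{e^{y/\gamma}-1}{e^{1/\gamma}-1}\Bigr)^{d-1}\le(ye^{y/\gamma})^{d-1},
\]
while for $y\le1$ the ratio is at most $1$. It follows that $c1_{[1,2]}(y)\le q(y)\le Ce^{-y/2}$, with $0<c<1$. Split off $c1_{[1,2]}$ from $q$ and use $|u|\le M+1$. For a large constant $y_0$, depending only on $d$ and $\eta$, we get
\[
m(b)\le c\int_1^2u(b+y)\,dy+(1-c)m(b+y_0)+c\eta/2 .
\]

Repeat the construction with $(Q^{-1},Q^{-1}\xi)$ in place of $(Q,\xi)$, obtaining $\tilde u$ and $\tilde m$. Then $|\tilde u+z_Q(\cdot,\xi)|\le\eta$, so $u+\tilde u\le2\eta$. Therefore
\[
(m+\tilde m)(b)\le3c\eta+(1-c)(m+\tilde m)(b+y_0),\qquad b_0\le b\le b_2 .
\]
Iterating from $b_1$ to $b_2$ gives $(m+\tilde m)(b_1)\le3\eta+o(1)$. Since $z_Q(s,\xi)-z_Q(s',\xi)\le u(s)+\tilde u(s')+2\eta$, this proves \eqref{time}.

\medskip\noindent\emph{Step 3: comparison with the linear equation.}
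Let $\eta=\alpha^3$. By \eqref{lip} and the Arzel\`a--Ascoli argument, $w(1/2,\cdot)/\eps$ converges uniformly along a subsequence to a continuous function bounded by $C$. As $e^{dw}$ has mean one, the mean of $w(s,\cdot)/\eps$ tends to zero uniformly on $[\alpha,1]$. So the limit is uniformly within $\eta$ of a finite sum $\sum_{k\ge1}Y_k$, where $Y_k$ is a spherical harmonic of degree $k$. Put
\[
\omega(s,\theta)=\sum_{k\ge1}(2s)^{\mu_k}Y_k(\theta),\qquad\mu_k=\frac{k(k+d-2)-2d}{d+1},
\]
so that $\cL\omega=0$. Decrease $a$ in \eqref{time} until $|\omega(s,\cdot)-\omega(1/2,\cdot)|\le\eta$ on $[1/2,1/2+a]$. On this interval \eqref{barrier} then holds with the new barrier
\[
\chi_e(s,\theta)=\omega(s,\theta)-\omega(s,\sigma_e\theta)+10\eta s^{-2}.
\]
We have $\cL\chi_e=-20\eta s^{-2}<0$, and $\chi_e>0$ on $e^\perp$. As in Step~1, Lemma~\ref{reflect} extends \eqref{barrier} to $[\alpha,1/2]$; this time \eqref{seq} comes from \eqref{lip}. So the oscillation of $w/\eps-\omega$ over $S$ is at most $10\eta s^{-2}\le10s$. Its mean tends to zero, and hence $|w/\eps-\omega|\le11s$ on $[\alpha,1/2]$.

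\medskip\noindent\emph{Step 4: the new ellipsoid.}
Note that $\mu_1=-1$ and $\mu_2=0$, that $\mu_k>1$ for $k\ge3$, and that $\mu_k$ grows quadratically. By orthogonality, $\|Y_k\|_{L^2}\le C$, and so $\sup|Y_k|\le Ck^d$. Thus, for $s\le1/4$, the terms of $\omega$ with $k\ge3$ sum to at most $Cs$ in absolute value. The first two terms equal $\zeta_V$ for some $V(p)=Ap+b$, where $A$ is symmetric and traceless and $\|A\|+|b|\le C$.

The map $Tp=e^{-\eps A}p-\eps b$ preserves volume. Let $\tilde w$ be the function $w$ of the bodies $TK_s$. By \eqref{image}, $|\tilde w|\le C\eps s$ on $[\alpha,1/4]$. On $[1/4,1/\eps]$ we have $|w|\le C\eps s\le C$, and $T$ changes the norms of boundary points by factors within $C\eps$ of $1$. Hence $|\tilde w|\le C_2\eps s$ on all of $[\alpha,1/\eps]$, where $C_2\ge2$ depends only on $d$. With $\alpha=1/(2C_2)$, the system $\alpha^{-1}TK_{\alpha s}$ is $(\eps/2)$-flat.
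\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $f$ is elliptically symmetric, then $f$ is non-increasing and $\HD_f$ is strictly decreasing in the Mahalanobis radius, so \eqref{coin} holds.

For the converse, let $n$ be given by Lemma~\ref{start} for $\eps_0$, and put $\gamma=\gamma_d=\max\{n,\gamma_0,4d\}$. After a change on a null set, $g=f^{-1/\gamma}$ is lower semicontinuous. For $a>a_0=\inf g$, the set $\{g\le a\}$ is a convex body. Denote it by $K_r$, where $r=r(a)$ is defined by $|K_r|=|rB|$. The function $r(a)$ is concave by the Brunn--Minkowski inequality, and it is unbounded because an unbounded convex support has infinite volume. So it is a continuous increasing bijection onto some interval $(r_{\min},\infty)$. Put $W(r(a))=\gamma\log a$, so that $f=\int1_{K_s}\,d\nu(s)$. For $a'>a>2a_0$, concavity gives
\[
\frac{r(a')}{r(a)}\le\frac{a'-a_0}{a-a_0}\le\Bigl(\frac{a'}a\Bigr)^2 .
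\]
So (S2) holds on some interval $[r_0,\infty)$.

By \eqref{coin}, $K_r$ agrees a.e.\ with $\{\HD_f\ge t\}$ or $\{\HD_f>t\}$ for some $t$. By Lemma~\ref{basic}, $t>0$ and $K_r=D_t$. This gives (S1). Each point of $\partial K_r$ has an outer half-space of probability $t$. Each half-space meeting $K_r$ contains an outer half-space, whose probability is at least $t$. An outer half-space $H$ has probability $\int_r^\infty|K_s\cap H|\,d\nu$, so (S3) follows. Note that (S1) and (S3) hold for all $r>r_{\min}$.

By Lemma~\ref{start}, our system has $\eps_0$-flat rescalings at arbitrarily large radii $R$. By Lemma~\ref{improve}, it then has a $2^{-j}\eps_0$-flat rescaling at radius $\alpha^jR$ whenever $\alpha^jR\ge r_0$. Take the largest such $j$ and let $R\to\infty$. We obtain volume-preserving affine maps $T_k$ with $T_kK_s\to sB$ for every $s\ge r_0/\alpha$. These maps are bounded, so a subsequence converges. After an affine change of coordinates, therefore, $K_s=sB$ for all $s\ge r_0/\alpha$.

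It remains to treat the inner contours. Let $r_1$ be the infimum of the $r>r_{\min}$ such that $K_s=sB$ for all $s\ge r$, and suppose that $r_1>r_{\min}$. Choose $r_2\in(r_{\min},r_1)$ with $0\in\inte K_{r_2}$. Let $\rho_-(s)$ and $\rho_+(s)$ be the minimum and the maximum of $\rho(K_s,\cdot)$. On $[r_2,\infty)$, the function $\rho_+^d-\rho_-^d$ attains a positive maximum $\delta$ at some $r$. Let $H$ and $H'$ be the outer half-spaces of $\rho_-(r)B$ and $\rho_+(r)B$ at points where these balls touch $\partial K_r$. Then $H$ is minimal. Write $\omega(c)$ for the area of $\{\theta\in S:\theta_1\ge c\}$. Since $\rho_-(s)B\subset K_s\subset(\rho_-(s)^d+\delta)^{1/d}B$, polar coordinates give, for $s>r$,
\[
G(s)\ge\int_{\rho_-(r)}^{\rho_-(s)}\Bigl[\omega\Bigl(\frac{\rho_-(r)}t\Bigr)-\omega\Bigl(\Bigl(\frac{\rho_-(r)^d+\delta}{t^d+\delta}\Bigr)^{1/d}\Bigr)\Bigr]t^{d-1}\,dt>0 .
\]
This contradicts (S3). So all the $K_s$ are centered balls, and $f$ is elliptically symmetric.
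\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(a) The concave probability densities on $K$ are uniformly bounded and form a compact convex subset of $L^1(K)$. Let $f$ be one of them. The Brunn--Minkowski inequality, applied to the region under the graph of $f$, shows that $x\mapsto(\int_{\ip{y-x}u\ge0}f(y)\,dy)^{1/(d+1)}$ is concave on $K$ for every $u$. So $\HD_f^{1/(d+1)}$ is concave on $K$. It is continuous on $\R^d$ and positive exactly on $\inte K$. The map $f\mapsto\HD_f^{1/(d+1)}/\int\HD_f^{1/(d+1)}$ is continuous in $L^1$, and Schauder's theorem gives a fixed point.

\medskip\noindent(b) For $f$ as in Lemma~\ref{basic} and $x\in\Omega$, define $R_f(x)$ by $|R_f(x)B|=|D_{\HD_f(x)}|$. This is a continuous, strictly decreasing function of $\HD_f(x)$. If $f_k\to f$ in $L^1$, the depths converge uniformly. By Lemma~\ref{basic}, it follows that $R_{f_k}\to R_f$ on $\Omega$, and that depth regions of $f_k$ with a given volume in $(0,|\Omega|)$ converge in measure to that of $f$.

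Let $\Sigma$ be a regular simplex with centroid $0$, volume $|B|$ and unit vertex directions $v_i$. By Gr\"unbaum's inequality \cite{Grunbaum}, a half-space bounded by a hyperplane through the centroid of a convex body contains at least the fraction $(d/(d+1))^d$ of its volume. Equality holds exactly when the body is a cone with its base parallel to the hyperplane and its apex in the half-space. So $|\Sigma\cap\{\ip\cdot u\ge0\}|$ is minimal exactly at $u=v_i$. Hence, for some $c>0$ and locally uniformly in $x$,
\[
\HD_{1_\Sigma}(\lambda x)=\HD_{1_\Sigma}(0)-c\lambda\max_i\ip x{v_i}+o(\lambda)\qquad(\lambda\downarrow0).
\]
Thus the depth region of $1_\Sigma$ with volume $|\lambda B|$, divided by $\lambda$, converges to $-\Sigma$.

Say that $K$ is $\eta$-close to $L$ if $|K\triangle L|\le\eta|L|$. Fix $\eta_0$ so small that a convex body $\eta_0$-close to $\Sigma$ lies between $\Sigma/2$ and $2\Sigma$ and is not an ellipsoid. Put $r_0=1$ and $\Sigma_n=(-1)^nr_n\Sigma$. By the two preceding paragraphs, we can choose in turn $r_{n+1}\ge2r_n$ and $\eta_{n+1}\in(0,\eta_n]$ with this property:
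\begin{quote}
$(*)$\quad If $g\ge0$ and $\|g-1_{\Sigma_{n+1}}\|_{L^1}\le2\eta_{n+1}|\Sigma_{n+1}|$, then any depth region of $g$ with volume $|\Sigma_n|$ is $\eta_n$-close to $\Sigma_n$.
\end{quote}
Next choose a continuous, strictly decreasing $\psi>0$ on $[0,\infty)$ such that, for all $n$,
\[
\psi(r_n)\le\min_{x\in2\Sigma_{n+1}}e^{-|x|^2},\qquad\int\Bigl|\min\Bigl\{\frac{\psi(|x|)}{\psi(r_n)},1\Bigr\}-1_{r_{n+1}B}(x)\Bigr|\,dx\le\eta_{n+1}|\Sigma_{n+1}| .
\]
It suffices to let $\psi(r_n)$ decrease fast enough and to keep $\psi$ nearly equal to $\psi(r_n)$ on most of $[r_n,r_{n+1}]$.

Fix $N$. The map $g\mapsto\psi(R_g)1_{\Sigma_N}$ sends the closed convex set $\{g\in L^1:\psi(r_N)1_{\Sigma_N}\le g\le\psi(0)1_{\Sigma_N}\}$ continuously into itself. Its values have convex level sets, hence uniformly bounded variation, so its range is precompact. Let $f_N$ be a fixed point given by Schauder's theorem. For $n<N$, let $K_n$ be the depth region of $f_N$ with volume $|\Sigma_n|$, and let $K_N=\Sigma_N$.

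We show by downward induction that $K_n$ is $\eta_n$-close to $\Sigma_n$. Assume this for $n+1$, and let $g=\min\{f_N/\psi(r_n),1\}$. The function $R_{f_N}$ on $\Sigma_N$ has the same distribution as $|x|$ on $r_NB$. So $\|g-1_{K_{n+1}}\|_{L^1}\le\eta_{n+1}|\Sigma_{n+1}|$, and $(*)$ applies to $g$. Moreover, $K_n$ is a depth region of $g$, because $\psi(r_n)g\le f_N$ with equality a.e.\ on every outer half-space of $K_n$. This completes the induction.

It follows that $f_N\le Ce^{-|x|^2}$ with $C$ independent of $N$, and that $f_N\ge\psi(r_n)$ on $\Sigma_n/2$ for $n\le N$. By the same compactness argument, a subsequence converges in $L^1$ to a function $f$ that is positive a.e. In the limit, $f=\psi(R_f)$ a.e., and the depth region of $f$ with volume $|B|$ is $\eta_0$-close to $\Sigma$. Normalizing $\psi(R_f)$ gives the required density.

\medskip\noindent(c) Let $u_\vartheta=(\cos\vartheta,\sin\vartheta)$, and regard radial functions as functions of the angle. Let $\Pi$ be the regular pentagon with inradius $1$ and edge normals $u_{2\pi j/5}$. For small $\delta>0$, let $\mathcal C$ consist of the convex bodies $K$ that have the symmetries of $\Pi$ and satisfy $(1-\delta)\Pi\subset K\subset\Pi$. It contains no ellipse, and the support functions of its members form a compact convex set. For $K\in\mathcal C$ with radial function $\rho$, put
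\[
m(\vartheta)=\int_{-\pi/2}^{\pi/2}\rho(\vartheta-\varphi)^{2+p}\cos^p\varphi\,d\varphi .
\]
This function is even and has period $2\pi/5$.

For $K=\Pi$ and $p=0$, we have $m'(\vartheta)=\rho^2(\vartheta+\pi/10)-\rho^2(\vartheta-\pi/10)>0$ on $(0,\pi/5)$, and $m''(0)>0$. In general, $m''$ is the convolution of the bounded function $(\rho^{2+p})'$ with $(\cos_+^p)'$. The latter has total mass $2$ in absolute value and tends to $\delta_{-\pi/2}-\delta_{\pi/2}$ as $p\to0$. The angles $\pm\pi/2$ are not vertex directions, so near them $\rho'$ is uniformly close to its value for $\Pi$ when $\delta$ is small. Hence, for small $\delta$ and $p$, the function $m''$ has a positive lower bound on a fixed neighborhood of $0$. Also $m$ is uniformly close to its value for $K=\Pi$, $p=0$. As $m'(0)=0$, we can fix $\delta$ and $c>0$ such that
\[
m(\vartheta)\ge m(0)(1+c\vartheta^2),\qquad|\vartheta|\le\pi/5,
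\]
for all $K\in\mathcal C$ and all small $p$. For small $p$, the continuous map
\[
K\mapsto\{x:\ip x{u_\vartheta}\le(m(\vartheta)/m(0))^{1/p}\text{ for all }\vartheta\}
\]
therefore sends $\mathcal C$ into itself. Let $K$ be a fixed point, and let $\|\cdot\|$ be its gauge.

Take $f$ proportional to $\max\{1,\|x\|\}^{-2-p}$, so that $f^{-1/(2+p)}$ is convex. A half-space $\{\ip\cdot{u_\vartheta}\ge h\}$ that misses $\inte K$ has probability $c_1h^{-p}m(\vartheta)$, for a constant $c_1$. So for $r\ge1$, every outer half-space of $rK$ has probability at least $c_1m(0)r^{-p}$, and at each boundary point one of them gives equality. Thus $\HD_f(x)=c_1m(0)\|x\|^{-p}$ outside $K$, and $\HD_f\ge c_1m(0)$ on $K$. This proves \eqref{coin}.
\end{proof}

\end{document}
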